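\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp bounds on magnetic moments from the horizon area}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The magnetic dipole moments that a black hole horizon of area ${\cal A}$, angular momentum $J$ and charge $Q$ can carry are determined exactly. For stable, axially symmetric apparent horizons, stationary or not, they form an explicit interval, every point of which is attained. In particular, ${\cal A}^2 \geq (8\pi J)^2 + (4\pi Q^2)^2 + \frac{64\pi^2}{3}(\mu-\mu_{\rm KN})^2$, where $\mu_{\rm KN}$ is the Kerr-Newman value of the horizon moment $\mu$. This strengthens the area-angular momentum-charge inequality. A sharp bound for the magnetic flux is also obtained. If horizons have a minimum size, these results turn earlier estimates of the smallest magnetic moment into an exact bound. For two neutrinos with parallel spins, this bound is non-trivial only if the minimum area exceeds $8\pi l_P^2$.
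\end{abstract}

\maketitle

\section{Minimal horizons and area inequalities}

It has long been known that a black hole cannot be arbitrarily small once it carries charge or spin. Carneiro \cite{carneiro} proposed to read this fact backwards: if no horizon is smaller than the Planck length $l_P$, there should be a smallest charge and a smallest magnetic moment. By comparing the flat space energy of two dipoles with the Planck mass, he obtained
\begin{equation}\label{old}
\mu \geq 2\sqrt{2}\, l_P^2
\end{equation}
(we use Gaussian units with $G=c=1$). For a Dirac neutrino this corresponds to a mass of $8.654\times 10^{-3}$ eV. The proposal was developed in \cite{pigozzo}, in connection with the area spectrum of Loop Quantum Gravity. In both works the relation between the dipoles and the size of the horizon is an estimate, made in the regime where gravity is strongest. We shall ask what the Einstein equations allow.

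For charge and spin the answer is known. A stable, axially symmetric horizon of area ${\cal A}=4\pi R^2$ satisfies
\begin{equation}\label{AJQ}
R^4 \geq 4J^2+Q^4 .
\end{equation}
This was proved for stationary black holes in \cite{hennig} and for dynamical ones in \cite{GJ,GJR}. The cases $J=0$ and $Q=0$ are treated in \cite{gibbons,DJR,DR,JRD}, and a positive cosmological constant in \cite{GRS,BK}. Less is known about magnetic fields. On an exactly extremal horizon the Maxwell field is that of the Kerr-Newman solution \cite{LP,GJR}, and it vanishes if $Q=0$. This is the black hole Meissner effect \cite{king}, discussed in terms of horizon multipoles in \cite{GS}. Away from extremality, the horizon metric and rotation were estimated in \cite{shape}, while the magnetic field has been studied for test fields and in particular families of solutions (see e.g. \cite{king,booth}).

Here we find the necessary and sufficient condition for four numbers $(R,J,Q,\mu)$ to belong to such a horizon. It is given in Eq.~(\ref{main}), and its simplest consequence is
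\begin{equation}\label{simple}
R^4 \geq 4J^2+Q^4+\frac{4}{3}\,(\mu-\mu_{\rm KN})^2,
\end{equation}
where $\mu_{\rm KN}$ is the moment of the Kerr-Newman horizon with the same $R$, $J$ and $Q$. The factor $4/3$ cannot be increased. To our knowledge these relations, and the flux bound of Section V, are new. They are results of classical General Relativity, and the Planck length will enter only in the last section.

\section{The Maxwell field on a stable horizon}

Consider axially symmetric initial data with extrinsic curvature $k$, taken as half the derivative of the metric along the future normal. The total energy and momentum densities are
\begin{equation}
\rho=\rho_m+\frac{E^2+B^2}{8\pi},\qquad P=P_m+\frac{E\times B}{4\pi},
\end{equation}
and the matter obeys the dominant energy condition $\rho_m\geq|P_m|$. By a {\it horizon} we mean a smooth, axially symmetric sphere, with outer normal $n$ and no magnetic charge, which is marginally outer trapped and stable. That is, its outgoing null expansion $\theta$ vanishes, and $\delta_{Nn}\theta\geq0$ for some function $N>0$ \cite{AMS}. By averaging over rotations we can take $N$ axially symmetric. Neither stationarity nor any asymptotic condition is assumed.

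The metric of the horizon can be written as \cite{multipoles}
\begin{equation}\label{metric}
q=R^2\left(\frac{dx^2}{f(x)}+f(x)\,d\phi^2\right),\qquad -1\leq x\leq 1,
\end{equation}
where regularity at the poles means $f(\pm1)=0$ and $f'(\pm1)=\mp2$. The Gaussian curvature is $K=-f''/(2R^2)$, and the area average is $\langle\,\cdot\,\rangle=\frac12\int_{-1}^1\cdot\;dx$. The rotation $\eta=\partial_\phi$ is right-handed about the pole $x=1$.

We describe the normal components of the fields by a complex potential $Z=\psi+i\chi$, with
\begin{equation}\label{potentials}
\psi'=-R^2B_n,\quad \chi'=R^2E_n,\quad Z(\pm1)=\pm iQ .
\end{equation}
Thus $2\pi\psi(x)$ is the magnetic flux through the cap above $x$. With $\omega=-k(n,\eta)$, the angular momentum is\footnote{This is the usual total angular momentum \cite{ABL,GJR}. The sign of the second term is the one that makes $J$ conserved in electrovacuum, since $\psi=A_\phi$ and $(E\times B)\cdot\eta=-E\cdot\nabla A_\phi$.}
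\begin{equation}\label{J}
J=J_K+\langle\psi\chi'\rangle,\qquad J_K=\tfrac12R^2\langle\omega\rangle .
\end{equation}
The magnetic moment is the horizon dipole of Ref.~\cite{multipoles}, which we normalise as
\begin{equation}\label{mu}
\mu=\frac{3R}{8\pi}\oint xB_n\,d{\cal A}=\frac{3R}{2}\,D,\qquad D\equiv\langle\psi\rangle .
\end{equation}
On a sphere centred on a point dipole in flat space, this expression gives the moment of that dipole.

The variation of the expansion is \cite{AMS,galloway}
\begin{equation}\label{variation}
\frac{\delta_{Nn}\theta}{N}={\rm div}\,Y-|Y|^2+K-\frac{|\sigma|^2}{2}-8\pi(\rho-P_n),
\end{equation}
where $\sigma$ is the shear and $Y=k(n,\cdot)-d\ln N$ is a one-form on the horizon. The energy condition gives $8\pi(\rho-P_n)\geq E_n^2+B_n^2$. As in \cite{JRD,GJ}, we multiply (\ref{variation}) by the square of a function $v(x)$ and integrate by parts. The meridional part of $Y$ contributes at most $|\nabla v|^2$, and the azimuthal part has squared norm $\omega^2/(R^2f)$. Hence
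\begin{equation}\label{stability}
\left\langle fv'^2-\frac{f''v^2}{2}-\frac{v^2\omega^2}{f}\right\rangle\geq\frac{\langle v^2|Z'|^2\rangle}{R^2}.
\end{equation}

The proofs of (\ref{AJQ}) in \cite{GJ,GJR} use a function $v$ that depends on $f$, which leads to a non-linear variational problem. Let us choose instead
\begin{equation}
v^2=w\equiv1+t^2x^2,
\end{equation}
with $t$ an arbitrary real number. This is the shape of the warp factor of the extremal Kerr-Newman throats \cite{BH}. Two integrations by parts give $-\frac12\langle f''w\rangle=1+t^2-t^2\langle f\rangle$, and $v'^2=t^2-t^2/w$. The left-hand side of (\ref{stability}) is therefore
\begin{equation}
1+t^2-2t\langle\omega\rangle-\left\langle\frac{(w\omega-tf)^2}{wf}\right\rangle .
\end{equation}
Dropping the last term removes $f$ from the problem, and we find that for all real $t$
\begin{equation}\label{F}
F(t)\equiv(1+t^2)R^2-4tJ_K-\langle w|Z'|^2\rangle\geq0 .
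\end{equation}

In order to pass from $J_K$ to $J$, define $W=(1-itx)Z$. It satisfies
\begin{equation}
|W'|^2=w|Z'|^2+t^2(x|Z|^2)'-2t(\psi\chi'-\chi\psi'),
\end{equation}
and, by the boundary values in (\ref{potentials}),
\begin{equation}
\langle|W'|^2\rangle=\langle w|Z'|^2\rangle+t^2Q^2-4t\langle\psi\chi'\rangle .
\end{equation}
Now write $W=Q(t+ix)+V$, that is,
\begin{equation}\label{split}
Z=Z_t+\frac{V}{1-itx},\qquad Z_t=Q\,\frac{t+ix}{1-itx}.
\end{equation}
The function $V$, which depends on $t$, vanishes at both poles, so $\langle|W'|^2\rangle=Q^2+\langle|V'|^2\rangle$. We arrive at the identity
\begin{equation}\label{identity}
F(t)=p(t)-\langle|V'|^2\rangle,
\end{equation}
where
\begin{equation}\label{p}
p(t)=(R^2+Q^2)\,t^2-4Jt+R^2-Q^2 .
\end{equation}

In particular $p(t)\geq0$ for all $t$, and its discriminant gives back (\ref{AJQ}). The remaining term in (\ref{identity}) has a simple meaning. The function $Z_t$ is the potential on the horizon of a Kerr-Newman black hole with $a/r_+=t$. Since that solution has $R^2+Q^2=2Mr_+$ and $J=Ma$, the member of the family with our values of $R$, $J$ and $Q$ corresponds to
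\begin{equation}\label{tstar}
t_*=\frac{2J}{R^2+Q^2},\qquad p(t_*)=\frac{R^4-4J^2-Q^4}{R^2+Q^2}.
\end{equation}
Note that $|t_*|\leq1$ by (\ref{AJQ}). Therefore, the area in excess of (\ref{AJQ}) controls the whole deviation of $E_n$ and $B_n$ from their Kerr-Newman values.

\section{The magnetic moment}

Let $L(x)$ be the primitive of $1/(1-itx)$ with zero average,
\begin{equation}\label{L}
L=\frac{i}{t}\left[\ln(1-itx)-\langle\ln(1-itx)\rangle\right],
\end{equation}
with $L=x$ for $t=0$. Averaging the real part of (\ref{split}) and integrating by parts, we have
\begin{equation}\label{linear}
D-Qg(t)=-{\rm Re}\,\langle V'L\rangle,
\end{equation}
where, with $\beta=\arctan t$,
\begin{equation}\label{g}
g(t)=t\left\langle\frac{1-x^2}{w}\right\rangle=\frac{(1+t^2)\beta-t}{t^2}.
\end{equation}
By the Cauchy-Schwarz inequality, any potential obeys
\begin{equation}\label{CS}
F(t)\leq\Delta(t)\equiv p(t)-\frac{[D-Qg(t)]^2}{h(t)},
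\end{equation}
where $h(t)=\langle|L|^2\rangle$ is smooth, even and positive.

To evaluate $h$, put $tx=\tan\vartheta$ and $I=\int_0^\beta\vartheta\tan\vartheta\,d\vartheta$. Up to a constant, $\ln(1-itx)=m-i\vartheta$, with $m=\ln(\cos\beta/\cos\vartheta)$. Integration by parts gives $\langle\vartheta^2\rangle=\beta^2-2I/t$, $\langle m\rangle=\beta/t-1$ and $\langle m^2\rangle=2(t-\beta-I)/t$. Since $t^2h=\langle\vartheta^2\rangle+\langle m^2\rangle-\langle m\rangle^2$,
\begin{equation}\label{h}
h(t)=\frac{1}{t^2}\left(1+\beta^2-\frac{\beta^2}{t^2}-\frac{4I}{t}\right).
\end{equation}
This function does not increase\footnote{Let $z_x=\ln(1-itx)$. Then $2h$ is the average over $x$ and $y$ of $|z_x-z_y|^2/t^2$. We have $t\,\partial_tz_x=1-e^{-z_x}$, and $|e^{-z_x}-e^{-z_y}|\leq|z_x-z_y|$ because both exponents $z_x$, $z_y$ have non-negative real parts. Hence $t\,\partial_t|z_x-z_y|\leq|z_x-z_y|$, and $|z_x-z_y|/t$ does not increase for $t>0$.} with $|t|$, and
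\begin{equation}\label{values}
h(0)=\frac13,\qquad h(1)=1-2C+\frac{\pi}{2}\ln2\approx0.2569,
\end{equation}
where $C$ is Catalan's constant.

From (\ref{F}) and (\ref{CS}) we have $\Delta\geq0$, which is the first half of our main result:\footnote{With a cosmological constant of either sign, $\Lambda$ is added to $8\pi\rho$ in (\ref{variation}). The same steps give (\ref{main}) for all real $t$, with $p$ replaced by $p-\Lambda R^4(1+t^2/3)$. The converse is claimed only for $\Lambda=0$.} {\it a horizon with areal radius $R$, angular momentum $J$, charge $Q$ and magnetic moment $\mu$ exists if and only if}
\begin{equation}\label{main}
\left[\frac{2\mu}{3R}-Qg(t)\right]^2\leq h(t)\,p(t)\quad\text{for all }|t|\leq1 .
\end{equation}
Existence is proved in the next section. Equivalently, (\ref{AJQ}) must hold and $\mu_-\leq\mu\leq\mu_+$, with
\begin{align}
\mu_-&=\frac{3R}{2}\max_{|t|\leq1}\left[Qg-\sqrt{hp}\,\right],\label{muminus}\\
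\mu_+&=\frac{3R}{2}\min_{|t|\leq1}\left[Qg+\sqrt{hp}\,\right].\label{muplus}
\end{align}

Each choice of $t$ gives an explicit inequality. For $t=t_*$, using $\mu_{\rm KN}=\frac32RQg(t_*)$, we obtain
\begin{equation}\label{refined}
R^4\geq4J^2+Q^4+\frac{4(R^2+Q^2)}{9R^2h(t_*)}\,(\mu-\mu_{\rm KN})^2,
\end{equation}
and (\ref{simple}) follows from $h\leq1/3$. For $t=1$ we obtain
\begin{equation}\label{tone}
\left|\frac{2\mu}{3R}-\left(\frac{\pi}{2}-1\right)Q\right|\leq\sqrt{\frac{h(1)}{2\pi}\,({\cal A}-8\pi J)} .
\end{equation}
On a rapidly rotating horizon, this bounds the magnetic moment from below in terms of the charge, and the charge from below in terms of the magnetic moment.

We can also say exactly when a non-zero moment is unavoidable. By (\ref{main}), $\mu=0$ is excluded if and only if
\begin{equation}\label{threshold}
R^2<\max_{|t|\leq1}\frac{4Jt+Q^2\left(1-t^2+g^2/h\right)}{1+t^2}.
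\end{equation}
For $QJ=0$ no horizon is in this range, as the Kerr and Reissner-Nordstr\"om solutions show. For $QJ\neq0$ all horizons close enough to the minimal area are, because there (\ref{simple}) forces $\mu$ to be close to $\mu_{\rm KN}\neq0$.

\section{Horizons that reach the bounds}

Fix $R$, $J$ and $Q$. Let us call a smooth function $Z$ on $[-1,1]$ {\it admissible} if $Z(1)=iQ$, $Z(-x)=\overline{Z(x)}$, and (\ref{F}) holds for all real $t$ with $J_K=J-\langle\psi\chi'\rangle$. We first show that every moment allowed by (\ref{main}) comes from an admissible potential, and then that every admissible potential comes from a horizon.

By (\ref{identity}), $F(t)$ is concave in $Z$, so the admissible potentials form a convex set. As $\mu$ is linear in $Z$, it is enough to consider the end points $\mu=\mu_\pm$. For these, $\Delta\geq0$ on $[-1,1]$ and $\Delta(t_0)=0$ at some point $t_0$ of that interval. Define $Z$ by (\ref{split}) with $t=t_0$ and
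\begin{equation}\label{extremiser}
V(x)=-\frac{D-Qg(t_0)}{h(t_0)}\int_{-1}^x\overline{L}\,dx' .
\end{equation}
Since $\langle L\rangle=0$ and $L(-x)=-\overline{L(x)}$, this potential has the required boundary values and symmetry. By (\ref{linear}) it has the required moment, and it saturates (\ref{CS}) at $t_0$. As $F\leq\Delta$ on the whole real line,
\begin{equation}\label{tangent}
F(t_0)=0,\qquad F'(t_0)=\Delta'(t_0).
\end{equation}
Write $F=F_0-4J_Kt+F_2t^2$, and note from (\ref{F}) that
\begin{equation}\label{F20}
F_2-F_0=\langle(1-x^2)|Z'|^2\rangle\geq0 .
\end{equation}
If $|t_0|<1$, then $\Delta'(t_0)=0$ and $F=F_2(t-t_0)^2$. In this case (\ref{F20}) reads $(1-t_0^2)F_2\geq0$, so that $F\geq0$. If $t_0=\pm1$, then $t_0\Delta'(t_0)\leq0$, while $F(t_0)=0$ implies $t_0F'(t_0)=F_2-F_0$. By (\ref{tangent}) and (\ref{F20}) we have $Z'=0$, and $F=R^2(t-t_0)^2\geq0$. In both cases $Z$ is admissible.

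Now take any admissible $Z$. Let $\lambda\geq0$ be the largest constant such that $F(t)/R^2-\lambda(1+t^2/3)$ is non-negative for all $t$. In terms of the even function $u=\lambda+|Z'|^2/R^2$, this polynomial is
\begin{equation}
c_0-\frac{4J_K}{R^2}\,t+c_2t^2,
\end{equation}
with $c_0=1-\langle u\rangle$ and $c_2=1-\langle x^2u\rangle$. Either $u\equiv0$ and $c_0=c_2=1$, or $c_2>c_0\geq0$. By the choice of $\lambda$ there is then a double root $\tau$, and
\begin{equation}\label{double}
c_0=\tau^2c_2,\qquad 2J_K=R^2\tau c_2 .
\end{equation}
We have $|\tau|<1$ unless $u\equiv0$, when $|\tau|=1$. With $w=1+\tau^2x^2$, we determine the horizon metric from
\begin{equation}\label{ode}
-\frac12(wf')'-\frac{2\tau^2f}{w}=uw,\qquad f(\pm1)=0 .
\end{equation}
The homogeneous equation is solved by $y=(1-\tau^2x^2)/w$. If $u\equiv0$ we take $f=2y$, which is the extremal Kerr horizon. Otherwise $y>0$ on $[-1,1]$, and the solution is
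\begin{equation}
f(x)=y(x)\int_x^1\frac{2U}{wy^2}\,dx',\quad U(x)=\int_0^x uwy\,dx' .
\end{equation}
It is smooth, even and positive for $|x|<1$. The first relation in (\ref{double}) says that $U(1)=1-\tau^2$, which gives $f'(\pm1)=\mp2$. Thus (\ref{metric}) is a smooth metric on the sphere.

For the rotation we choose $\omega=\tau f/w$. The average of (\ref{ode}) gives $2\tau^2\langle f/w\rangle=c_0+\tau^2c_2=2\tau^2c_2$. Hence $\langle\omega\rangle=\tau c_2$, and by (\ref{double}) the angular momentum is the prescribed one.

Finally, consider the cylinder with metric $w\,ds^2+q$. Let $k(n,\eta)=-\omega$ be the only non-zero component of the symmetric tensor $k$, and let $E$ and $B$ be parallel to $n$ and given by (\ref{potentials}). These fields are smooth, independent of $s$ and divergence-free, and $E\times B=0$. The tensor $k$ is traceless and odd under $\phi\to-\phi$, so its divergence points along $\eta$. That component is $-{\rm div}(\omega n)=0$, and the momentum constraint holds with $P_m=0$. With $N=\sqrt w$, the Hamiltonian constraint reads
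\begin{align}
8\pi\rho_m&=K-\frac{\nabla^2N}{N}-\frac{\omega^2}{R^2f}-E_n^2-B_n^2\nonumber\\
&=\frac{1}{R^2w}\left[-\frac{(wf')'}{2}-\frac{2\tau^2f}{w}\right]-\frac{|Z'|^2}{R^4},
\end{align}
which equals $\lambda/R^2\geq0$ by (\ref{ode}). We have obtained initial data for a Maxwell field and neutral dust at rest. All spheres of constant $s$ have $\theta=0$, so $\delta_{Nn}\theta=0$ and they are horizons. This completes the proof of (\ref{main}).

When (\ref{main}) is strict for all $|t|\leq1$, the horizon can be made strictly stable. Indeed, the same $J$, $Q$ and $D$ are then allowed for some $R_1<R$. A potential admissible for $R_1$ has $F\geq(R^2-R_1^2)(1+t^2)$ at radius $R$, so that $\lambda>0$. Multiply $q$ by $1+\epsilon s^2$, and divide $\omega$, $E_n$ and $B_n$ by the same factor. The divergence constraints still hold, $\rho_m$ remains positive near $s=0$ for small $\epsilon>0$, and on that sphere $\delta_{Nn}\theta=2\epsilon/N>0$.

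The simplest example has $J=Q=0$, $\tau=\lambda=0$ and
\begin{equation}
f=\frac{1-x^4}{2},\quad B_n=\frac{\sqrt3\,x}{R},\quad \mu=\frac{\sqrt3}{2}R^2 .
\end{equation}
It contains no dust and saturates (\ref{simple}).

\section{The magnetic flux}

The same reasoning applies to the flux $2\pi\Psi$ through one half of the horizon, where $\Psi=\psi(0)$. From (\ref{split}),
\begin{equation}
\Psi-Qt={\rm Re}\,V(0)=-{\rm Re}\,\langle V'\,{\rm sgn}\,x\rangle .
\end{equation}
Therefore (\ref{CS}) holds with $\Delta$ replaced by $p(t)-(\Psi-Qt)^2$, that is, by
\begin{equation}
R^2t^2-2(2J-Q\Psi)\,t+R^2-Q^2-\Psi^2 .
\end{equation}
As this must be non-negative for all real $t$, every horizon satisfies
\begin{equation}\label{flux}
(2J-Q\Psi)^2\leq R^2\,(R^2-Q^2-\Psi^2).
\end{equation}

Conversely, any values for which (\ref{flux}) is strict belong to a horizon. To see this, choose $R_1<R$ for which it still holds. Repeat the first step of Section IV at radius $R_1$, with (\ref{extremiser}) replaced by $V=(\Psi-Qt_0)(1-|x|)$. The resulting potential is admissible except for a corner at $x=0$, and at radius $R$ it has $F\geq(R^2-R_1^2)(1+t^2)$. The coefficients of $F$ are continuous in the norm $\langle|Z|^2+|Z'|^2\rangle^{1/2}$. We can thus round off the corner, keeping the symmetry, the value $\psi(0)$ and the condition $F\geq0$. The second step then provides the horizon.

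For a neutral horizon, (\ref{flux}) becomes
\begin{equation}
2\pi|\Psi|\leq\sqrt{\pi{\cal A}}\;\sqrt{1-\left(8\pi J/{\cal A}\right)^2} .
\end{equation}
This is the optimal form of the Meissner effect at every spin, with the backreaction of the field fully included.

\section{A bound on the neutrino mass?}

Let us return to the Planck scale, setting $\hbar=l_P=1$. As in \cite{carneiro,pigozzo}, what follows extrapolates classical horizons to that scale, and this is an assumption.

The smallest horizon with the charge $e$ and the spin $1/2$ of an electron has $R^4=1+e^4$. By (\ref{simple}) its magnetic moment is fixed, whatever its surroundings, and equals
\begin{equation}
|\mu|=\tfrac32Re\,g(t_*)\approx0.85\,e\,l_P\approx7.1\times10^{-23}\mu_B ,
\end{equation}
where $\mu_B$ is the Bohr magneton. Eq.~(\ref{muminus}) gives the least moment as the area grows. By (\ref{tone}) it cannot vanish while ${\cal A}<4\pi+7.9\,e^2$.

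The postulate of \cite{carneiro} can now be given a precise form: a non-zero set of values $(J,Q,\mu)$ may occur only if no horizon of areal radius smaller than a given $\ell$ can carry it. For $J=\mu=0$ this means $|Q|\geq\ell$, in agreement with that paper. For $Q=0$ the allowed moments are $|\mu|\leq\mu_+$, and $\mu_+$ increases continuously with $R$, starting from zero at $R^2=2|J|$. The postulate is then empty if $\ell^2\leq2|J|$. Otherwise it is equivalent to
\begin{equation}\label{new}
|\mu|\geq\mu_+\big|_{R=\ell}=\kappa\sqrt{\ell^4-4J^2},
\end{equation}
which replaces (\ref{old}). The coefficient $\kappa$ depends on $J/\ell^2$ and is given exactly by (\ref{muplus}). Since $p(t)\geq p(t_*)$ and $h(1)\leq h(t)\leq1/3$, it lies in the narrow range
\begin{equation}
0.76<\tfrac32\sqrt{h(1)}\leq\kappa\leq\tfrac{\sqrt3}{2}<0.87 .
\end{equation}

For two neutrinos with parallel spins we take $J=1$. Let us further assume that the horizon moment is the sum $2\mu_\nu$ of their moments. The moment of a Dirac neutrino is proportional to its mass \cite{fujikawa}, with $\mu_\nu=2\sqrt2$ at $8.654\times10^{-3}$ eV \cite{carneiro}. Then (\ref{new}) gives
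\begin{equation}\label{mass}
m_\nu\geq m_0\sqrt{\ell^4-4},
\end{equation}
with $m_0$ between $1.16\times10^{-3}$ and $1.33\times10^{-3}$ eV. A minimum length of a few $l_P$ thus leads to the scale of $10^{-2}$ eV found in \cite{carneiro}. The precise value obtained there requires $\ell$ between $2.6\,l_P$ and $2.8\,l_P$.

On the other hand, the black hole used in \cite{carneiro,pigozzo} to fix the Barbero-Immirzi parameter has $J=1$ and ${\cal A}=8\pi$. If it exists, then $\ell^2\leq2$, and the postulate as formulated here places no bound on $m_\nu$. That horizon carries no magnetic moment, as was assumed in \cite{pigozzo} on no-hair grounds. By (\ref{simple}), any horizon that retained the moment $4\sqrt2$ of the pair would have
\begin{equation}
{\cal A}\geq8\pi\sqrt{35/3}\approx3.4\times8\pi .
\end{equation}
The agreement between (\ref{old}) and the oscillation data is not disproved by this, but it cannot be explained by the magnetic moment of a minimal horizon. An explanation would have to involve the dynamics of the collision, which we have not studied.

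Two limitations should be kept in mind. The moment (\ref{mu}) is measured on the horizon, and in general differs from the moment seen from infinity, which also depends on the exterior. Also, the initial data of Section IV describe a neighbourhood of the horizon. We leave open whether all of the interval $(\mu_-,\mu_+)$ is reached by asymptotically flat data. The bounds themselves hold for any exterior.

\end{document}
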